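\documentclass[12pt, reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\TC}{\mathrm{TC}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Strong Van der Waerden via Artin vanishing]{A short proof of the strong Van der Waerden conjecture in large degree, via Artin vanishing}
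\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_n(B)$ count the monic irreducible integer polynomials of degree $n$ and height at most $B$ whose Galois group is not $S_n$. Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin and Shusterman showed that $E_n(B) \ll B^{n-1-1/440}$ for $n \ge 40$, using a twisted Chowla estimate which they derived from a topological $h$-principle. We give a short proof of their theorem, with $1/20$ in place of $1/440$. Sieving by products of many primes reduces the cancellation that is needed. The weaker Chowla estimate then follows from Deligne's theorem, Artin vanishing and a local calculation at polynomials with many double roots.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Polynomials with small Galois group}

Let $n \ge 3$ be fixed, and consider the polynomials
\begin{equation}\label{monic}
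f(X) = X^n + a_1X^{n-1} + \cdots + a_n \in \bZ[X], \qquad |f| := \max_j |a_j| \le B.
\end{equation}
By Hilbert's irreducibility theorem, all but $o(B^n)$ of them have Galois group $G_f = S_n$. The reducible ones number $\asymp B^{n-1}$, and Van der Waerden \cite{vdW} suggested in 1936 that the other exceptions are much rarer. Write $E_n(B)$ for the number of irreducible polynomials \eqref{monic} with $G_f \ne S_n$.

\begin{conj}[Strong Van der Waerden conjecture]\label{conj}
If $n \ge 3$, then $E_n(B) = o(B^{n-1})$ as $B \to \infty$.
\end{conj}

Anderson, Chow, Dietmann, Hokken, Koymans, Lemke Oliver, Sawin and Shusterman \cite[Theorem 1.2]{ACD} proved this for $n \ge 40$, in the form $E_n(B) \ll_n B^{n-1-1/440}$. Our aim is a simpler proof of their theorem. It also gives a better exponent.

\begin{thm}\label{main}
If $n \ge 40$, then $E_n(B) \ll_n B^{n-1-1/20}$. The saving $1/20$ can be replaced by $1/12$ if $n \ge 48$, and by any given $\delta < 1/2$ if $n$ is large enough in terms of $\delta$.
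\end{thm}

For comparison, the saving in \cite{ACD} stays below $1/14$ and tends to that value as $n \to \infty$.

\subsection{Twisted Chowla sums and the two ingredients}

We identify a monic polynomial of degree $n$ with the vector $(a_1, \ldots, a_n)$, so that adding a vector $h$ means adding a polynomial of degree less than $n$. Let $\Delta(f)$ be the discriminant, and for odd squarefree $q$ define
\[
\chi_q(f) = \left( \frac{\Delta(f)}{q} \right)
\]
by the Jacobi symbol, with $\chi_1 = 1$. For a prime $p$, Pellet's formula \cite{Pel} says that $(-1)^n\chi_p$ is the M\"obius function on monic polynomials of degree $n$ over $\bF_p$. The following statement, introduced in \cite{ACD}, is therefore a twisted analogue of Chowla's conjecture.

\begin{defn}
Let $\tau > 0$. We say that $\TC(n,\tau)$ holds if
\[
\bE_{f \in \bF_p^n} \, \chi_p(f) \chi_p(f+h) e_p(\theta \cdot f) \ll_{n,\tau} p^{-\tau}
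\]
for all large primes $p$, uniformly in $h, \theta \in \bF_p^n$ with $h \ne 0$.
\end{defn}

Let $N_n(B)$ be the number of polynomials \eqref{monic} whose discriminant is a non-zero square. We prove the following two results.

\begin{thm}\label{squares}
Suppose that $\TC(n,\tau)$ holds, where $\tau \ge 1$. Let $b, c, s$ be positive integers with
\begin{equation}\label{constraints}
c \le b, \qquad 2s \le \min\{ n, \ c\tau, \ 3b - c - 1 \}.
\end{equation}
Then $N_n(B) \ll B^{n - s/b} (\log B)^{n+s}$ for $B \ge 2$.
\end{thm}

\begin{thm}\label{chowla}
The statement $\TC(n,k/2)$ holds for all integers $k \ge 1$ and $n \ge 8k$.
\end{thm}

Theorem \ref{chowla} is proved in \cite{ACD} in the range $n \ge 4k+8$, which is wider than ours once $k \ge 3$. However, the sieve there requires $k \ge 8$, whereas Theorem \ref{squares} already beats $B^{n-1}$ when $k = 5$. This leaves room for a much cruder geometric argument.

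\subsection{Earlier work and reduction to square discriminants}

Gallagher \cite{Gal} obtained $E_n(B) \ll B^{n-1/2} \log B$ by the large sieve. After several improvements, Bhargava \cite{Bha} reached $E_n(B) \ll B^{n-1}$. Chow and Dietmann \cite{CD} proved Conjecture \ref{conj} for $n = 3, 4$.

There has been further progress since \cite{ACD}. Ben-Porath \cite{BP} obtains the far stronger bound $E_n(B) \ll B^{\lceil n/2 \rceil + 1}$ for $n \ge 6$ from the recent uniform Bombieri--Lang theorem. He also reports that the authors of \cite{ACD} have reached all $n \ge 6$, and that Entin has two proofs of Conjecture \ref{conj}, one building on \cite{ACD} and one using a form of Bombieri--Lang. We know these last arguments only through the account in \cite[\S 1.1]{BP}. In another direction, Gou, Wang and Xu \cite{GWX} use a cohomological sieve to bound two-point M\"obius correlations over a fixed large finite field. We claim no record for the exponent or the range of degrees; our contribution is the proof.

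As in \cite{ACD}, published bounds deal with all groups except $A_n$. By work of Widmer \cite{Wid}, the polynomials \eqref{monic} with $G_f$ transitive and imprimitive number $O(B^{n/2+2})$; see \cite[Equation (5)]{Bha}. By \cite[Corollary 3(a)]{Bha}, those with $G_f$ primitive and different from $A_n$ and $S_n$ number $O(B^{n-2})$ if $n \ge 10$. A polynomial with group $A_n$ has non-zero square discriminant, so
\begin{equation}\label{reduction}
E_n(B) \le N_n(B) + O(B^{n-2}) \qquad (n \ge 10).
\end{equation}

\subsection{Methods}

We keep the plan of \cite{ACD}: detect squares by a sieve, difference to reach twisted Chowla sums, and bound these by showing that some cohomology groups vanish over $\bC$. We use no result of that paper, and we replace both of its main arguments.

The square sieve is due to Heath-Brown \cite{HB84}. The version in \cite{ACD} follows Heath-Brown and Pierce \cite{HBP}, who combine it with the $q$-analogue of van der Corput's method \cite{HB78} and Poisson summation. We instead use moduli with many prime factors, which can be factorised at will, as in the work of Graham and Ringrose \cite{GR}. In the main case we have $B = P^{19}$ and up to $40$ primes of size $P$, grouped as $16 + 3 + 3 + 18$. Cauchy--Schwarz and Parseval remove the last three groups, and leave a complete sum to the modulus formed by the first. Neither smooth weights nor Poisson summation are needed, and all terms in the sieve are treated alike.

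The larger simplification is geometric. The vanishing is proved in \cite{ACD} by invoking Aumonier's $h$-principle \cite{Aum}, passing from constant to twisted coefficients by reduction modulo $2$, and fibring a space of continuous sections by $H$-spaces. We need none of these steps. By Artin's vanishing theorem, it is enough to check the vanishing \emph{locally}, along a single linear subspace of dimension $k-1$ in the projective closure. We choose a subspace at infinity whose members all have at least $k$ double roots. Near such a point, each of these roots splits off a twice-punctured disc with non-trivial monodromy, and each disc removes one more degree of cohomology.

The passage from local to global vanishing is a known device. It is a cohomological form of the Lefschetz theorem for a neighbourhood of a linear subspace \cite{GM}, and Cohen, Dimca and Orlik \cite{CDO} use Artin vanishing in a similar way for arrangements. The idea of varying critical values in order to study Chowla sums goes back to Carmon and Rudnick \cite{CR}. From \cite{ACD} we borrow the multiplier $g$ in Lemma \ref{subspace} and the standard transfer from $\bC$ to $\bF_p$.

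\subsection*{Notation}

We write $e(x) = e^{2\pi i x}$ and $e_r(x) = e(x/r)$, and $\bE$ denotes an average over a finite set. Implied constants may depend on $n, \tau, b, c, s, k$ and on nothing else.

\subsection*{Organisation}

The sieve is in \S\ref{sec:sieve}. In \S\ref{sec:deduction} we state a character sum bound and deduce Theorem \ref{squares} and then Theorem \ref{main}. That bound is proved in \S\ref{sec:sum}, and Theorem \ref{chowla} in \S\ref{sec:chowla}.

\section{A square sieve with many primes}\label{sec:sieve}

In \S\S\ref{sec:sieve}--\ref{sec:sum}, let $P$ be a large integer and put $B = P^b$. For $0 \le j \le 2s$, define
\[
T_j = \max_q \Bigl| \sum_{|f| \le B} \chi_q(f) \Bigr|,
\]
where $q$ runs over the products of $j$ distinct primes in $(P, 2P]$.

\begin{lemma}\label{sieve}
We have
\[
N_n(B) \ll \Bigl( \frac{\log P}{P} \Bigr)^s \, \sum_{i=0}^s P^i T_{2i}.
\]
\end{lemma}

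\begin{proof}
Choose disjoint sets $\cP_1, \ldots, \cP_s$ of primes in $(P,2P]$, all of the same size $M \asymp P/\log P$. Summing over ordered pairs, put
\[
\nu_\ell(f) = M + \sum_{\substack{p, p' \in \cP_\ell \\ p \ne p'}} \chi_{pp'}(f) \ \ge \ \Bigl( \sum_{p \in \cP_\ell} \chi_p(f) \Bigr)^2 \ \ge \ 0.
\]
Suppose that $f$ is counted by $N_n(B)$. Since $0 < \Delta(f) \ll P^{b(2n-2)}$, only $O(1)$ primes $p > P$ divide $\Delta(f)$, and $\chi_p(f) = 1$ for the others. Thus $\nu_\ell(f) \gg M^2$ for every $\ell$, and so
\[
M^{2s} N_n(B) \ll \sum_{|f| \le B} \nu_1(f) \cdots \nu_s(f) \le \sum_{i=0}^s \binom{s}{i} M^{s-i} M^{2i} \, T_{2i},
\]
on expanding the product. Divide by $M^{2s}$ and use $M^i \le P^i$.
\end{proof}

\section{Deduction of Theorems \ref{squares} and \ref{main}}\label{sec:deduction}

The sums in Lemma \ref{sieve} are controlled by the next result, whose proof occupies \S\ref{sec:sum}.

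\begin{prop}\label{charsum}
Under the hypotheses of Theorem \ref{squares}, we have
\[
T_j \ll P^{-j/2} B^n (\log B)^n \qquad (0 \le j \le 2s).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{squares}]
As $N_n$ is non-decreasing, we may assume that $B = P^b$ for a large integer $P$. Lemma \ref{sieve} and Proposition \ref{charsum} then give $N_n(B) \ll P^{-s} B^n (\log B)^{n+s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{chowla}]
In each row of the following table, Theorem \ref{chowla} supplies $\TC(n,\tau)$, and \eqref{constraints} holds. Here $m$ is any positive integer.
\[
\begin{array}{l|cccc|c}
 & \tau & b & c & s & s/b \\ \hline
n \ge 40 & 5/2 & 19 & 16 & 20 & 1 + 1/19 \\
n \ge 48 & 3 & 11 & 8 & 12 & 1 + 1/11 \\
n \ge 48m & 3m & 2m+1 & 2 & 3m & 3m/(2m+1)
\end{array}
\]
Now apply Theorem \ref{squares} and \eqref{reduction}, and absorb the logarithms into the power of $B$.
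\end{proof}

\section{Proof of Proposition \ref{charsum}}\label{sec:sum}

Let $q$ be a product of $j \le 2s$ distinct primes in $(P,2P]$. By \eqref{constraints} we have $j \le c + 2(b-c) + (b-1)$. We can therefore write
\[
q = r r_1 r_2 r_3,
\]
where $r$ has exactly $\min\{j,c\}$ prime factors, $r_1$ and $r_2$ have at most $b-c$ each, and $r_3$ has at most $b-1$. Consider the shifts
\[
v = r_1 x + r_2 y + r_3 z, \qquad x, y \in \{1, \ldots, r\}^n, \quad z \in \{1, \ldots, P\}^n.
\]
They satisfy $|v| \le 3(2P)^b \ll B$. Hence, if $I$ is the indicator function of $[-B,B]^n$, then
\[
\sum_{|f| \le B} \chi_q(f) = \sum_{|f| \le CB} \bE_{x,y,z} \, I(f+v) \chi_q(f+v)
\]
for some $C \ll 1$. For $m \in \bZ^n$ we have $I(m) = \int_{[0,1]^n} K(\alpha) e(\alpha \cdot m) \, d\alpha$, where $K$ is a product of $n$ Dirichlet kernels and $\int |K| \ll (\log B)^n$. So it suffices to prove, uniformly in $f$ and $\alpha$, that
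\begin{equation}\label{goal}
S := \bE_{x,y,z} \, \chi_q(f+v) e(\alpha \cdot v) \ll P^{-j/2}.
\end{equation}

The factor $\chi_{r_1}(f+v)$ does not depend on $x$. Likewise $\chi_{r_2}(f+v)$ does not depend on $y$, and $\chi_{r_3}(f+v)$ does not depend on $z$. The phase is a product of functions of $x$, $y$ and $z$ separately. Therefore
\[
S = \bE_{x,y,z} \, \chi_r(f+v) \beta_1(y,z) \beta_2(x,z) \beta_3(x,y)
\]
with $|\beta_i| \le 1$. Cauchy--Schwarz in $(x,y)$ removes $\beta_3$ and gives
\begin{equation}\label{cs}
|S|^2 \le \bE_{z,z'} \bigl| \bE_{x,y} \, G(r_1x + r_2y) \gamma_1(x) \gamma_2(y) \bigr|,
\end{equation}
where $\gamma_1$, $\gamma_2$ and $G$ depend on $z, z'$, with $|\gamma_i| \le 1$ and
\[
G(m) = \chi_r(f + r_3 z + m) \chi_r(f + r_3 z' + m).
\]
Expand $G(m) = \sum_\theta \widehat G(\theta) e_r(\theta \cdot m)$, where $\theta$ runs over $(\bZ/r\bZ)^n$. The inner average in \eqref{cs} becomes
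\[
\sum_\theta \widehat G(\theta) \, \bigl( \bE_x \gamma_1(x) e_r(r_1 \theta \cdot x) \bigr) \bigl( \bE_y \gamma_2(y) e_r(r_2 \theta \cdot y) \bigr).
\]
Since $r_1$ and $r_2$ are units modulo $r$, Cauchy--Schwarz and Parseval bound this in absolute value by $\max_\theta |\widehat G(\theta)|$.

This maximum is always at most $1$, and the pairs with $z = z'$ have proportion $P^{-n}$. If $z \ne z'$, then $h = r_3(z' - z)$ is non-zero modulo every prime $p \mid r$, because $p > P$ and $p \nmid r_3$. By the Chinese remainder theorem and a translation, $|\widehat G(\theta)|$ is a product over $p \mid r$ of terms
\[
\bigl| \bE_{m \in \bF_p^n} \, \chi_p(m) \chi_p(m+h) e_p(\theta_p \cdot m) \bigr|, \qquad \theta_p \in \bF_p^n.
\]
There are at most $c$ such terms, so $\TC(n,\tau)$ gives $\widehat G(\theta) \ll r^{-\tau}$. Altogether,
\[
|S|^2 \ll P^{-n} + P^{-\tau \min\{j,c\}} \ll P^{-j},
\]
since $\tau \ge 1$ and $j \le \min\{n, c\tau\}$. This proves \eqref{goal}. \qed

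\section{Chowla estimates via Artin vanishing}\label{sec:chowla}

Fix $k \ge 1$ and $n \ge 8k$. The phase in $\TC(n,\tau)$ is constant on a family of parallel hyperplanes, so we will bound the untwisted sum over an arbitrary affine hyperplane. We work over $\bC$, with the classical topology, until the final proof.

Let $h$ be a non-zero polynomial of degree less than $n$, and let $\Pi$ be an affine hyperplane in the space $\bC^n$ of monic polynomials of degree $n$. Put
\[
U = \{ f \in \Pi : \Delta(f) \Delta(f+h) \ne 0 \}.
\]
Let $\cL$ be the rank one local system of $\bQ$-vector spaces on $U$ with the monodromy of $\sqrt{\Delta(f)\Delta(f+h)}$. A loop in $U$ permutes the roots of $f$ and the roots of $f+h$, and it acts on $\cL$ by the product of the signs of these two permutations. We want to show that $H^i(U,\cL) = 0$ for $i < k$. The first lemma makes this a local question.

\begin{lemma}\label{lefschetz}
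Let $\iota \colon U \to \bP^N$ be the inclusion of any Zariski open subset, and let $\cL$ be any rank one $\bQ$-local system on $U$. Let $\Lambda \subsetneq \bP^N$ be a linear subspace of dimension $k-1$. If the stalks of $R^i \iota_* \cL$ vanish at all points of $\Lambda$ for $i < k$, then $H^i(U,\cL) = 0$ for $i < k$.
\end{lemma}

\begin{proof}
Put $\Omega = \bP^N \setminus \Lambda$. Since $H^i(U,\cL) = H^i(\bP^N, R\iota_*\cL)$, there is an exact sequence
\[
H^i_c(\Omega, R\iota_*\cL) \longrightarrow H^i(U,\cL) \longrightarrow H^i(\Lambda, R\iota_*\cL|_\Lambda).
\]
Let $i < k$. The last group vanishes by hypothesis. By Verdier duality \cite[Chapters 3 and 4]{Dim}, the first is dual to $H^{2N-i}(\Omega, \iota_! \cL^\vee)$.

Artin's vanishing theorem \cite[\S 3.1]{Laz} states that a constructible sheaf on an affine variety of dimension $N$ has no cohomology above degree $N$. As $\Lambda$ is an intersection of $N-k+1$ hyperplanes, $\Omega$ is a union of $N-k+1$ affine open sets, all of whose intersections are affine. By Mayer--Vietoris, the sheaf $\iota_!\cL^\vee$ has no cohomology on $\Omega$ above degree $N + (N-k)$. Since $2N - i > 2N - k$, the first group vanishes too.
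\end{proof}

We now place our $U$ in a projective space. Let $\cF_m$ be the space of binary forms of degree $m$ in $X$ and $Y$. After homogenising, we have $\Pi \subset \cF_n$ and $h \in \cF_n$. For $f \in \cF_n$ write
\[
\lambda(f) = f(1,0), \qquad f^* = f + \lambda(f) h.
\]
The span of $\Pi$ is a linear hyperplane $V \subset \cF_n$, and $\Pi = \{f \in V : \lambda(f) = 1\}$. Thus $U$ is the open subset of $\bP(V) \cong \bP^{n-1}$ lying under the cone
\[
\widetilde U = \{ f \in V : \lambda(f) \ne 0, \text{ and } f \text{ and } f^* \text{ are squarefree} \}.
\]
We also write $\cL$ for the pullback of $\cL$ to $\widetilde U$, and we set $V_0 = V \cap \ker \lambda$.

If $\rho \in \bP^1$ is a root of multiplicity $m_\rho$ of a non-zero form $w \in \cF_n$, define
\[
d_\rho = \begin{cases} m_\rho - 1 & \text{if } h(\rho) \ne 0, \\ 2(m_\rho - 1) & \text{if } h(\rho) = 0. \end{cases}
\]
This will be the number of linear conditions that we impose on a deformation in order to preserve the multiplicities of the roots near $\rho$.

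\begin{lemma}\label{subspace}
There exist a non-zero form $g$ with $g \cF_{4k-1} \subset V_0$, and a vector subspace $L \subset V_0$ of dimension $k$, such that every non-zero $w \in L$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item It has $k$ distinct roots $\rho_1, \ldots, \rho_k$ of multiplicity exactly two, none of which is a root of $gh$.
\item We have $\sum_\rho d_\rho \le 4k$, where the sum is over the distinct roots of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g = Yg_1$ with $g_1 \in \cF_{n-4k}$. Then $\lambda$ vanishes on $g\cF_{4k-1}$, and the inclusion $g\cF_{4k-1} \subset V$ imposes $4k$ linear conditions on the $n - 4k + 1 > 4k$ coefficients of $g_1$. So there is a solution $g_1 \ne 0$.

Choose $Q \in \cF_{2k}$ coprime to $gh$, and $R \in \cF_{n-5k}$ divisible by $Y$, such that $QR$ is squarefree. The space $Q^2R\,\cF_k$ has dimension $k+1$ and lies in $\ker\lambda$, so its intersection with $V$ contains a subspace $L \subset V_0$ of dimension $k$. Let $w = Q^2Ru \in L$, where $0 \ne u \in \cF_k$. At least $k$ of the $2k$ roots of $Q$ are not roots of $u$, which gives (i). If $Q(\rho) = 0$, then $d_\rho = 1 + \ord_\rho u$. Otherwise $m_\rho - 1 \le \ord_\rho u$. In both cases $d_\rho \le \ord_\rho Q + 2 \ord_\rho u$, and summing gives (ii).
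\end{proof}

The next lemma describes $\widetilde U$ near $L$. The coordinates $t_i$ in it are the critical values of $f/h$ near the double roots $\rho_i$.

\begin{lemma}\label{local}
Every non-zero $w \in L$ has arbitrarily small neighbourhoods in $V$ of the form $D^k \times Z$, where $D \subset \bC$ is a disc centred at $0$ and $Z$ is a complex manifold, with the following properties. The function $\lambda$ depends only on $z \in Z$ and takes values in $D$. For some open set $Z^\circ \subset \{ z \in Z : \lambda(z) \ne 0 \}$, we have
\begin{equation}\label{model}
\widetilde U \cap (D^k \times Z) = \{ (t,z) \in D^k \times Z^\circ : t_i (t_i + \lambda(z)) \ne 0 \text{ for } 1 \le i \le k \}.
\end{equation}
When one $t_i$ describes a small circle about $0$ in this set, with the other coordinates fixed, the monodromy of $\cL$ is $-1$.
\end{lemma}

\begin{proof}
Apply a linear substitution in $X, Y$ to all the data, so that $w$ has no root at infinity. This turns $\lambda$ into some other linear functional, and preserves the description of $\widetilde U$ and the conclusions of Lemma \ref{subspace}. Now set $Y = 1$. Throughout, $f \in V$ is close to $w$. Since $\lambda(w) = 0$, the polynomial $f^*$ is also close to $w$. So each of $f$ and $f^*$ has $m_\rho$ roots near each root $\rho$ of $w$, counted with multiplicity, and no other roots.

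\smallskip
\emph{Step 1: critical values.} Regard $f(X)$ and $f^*(X)$ as functions of the pair $(X,f)$, and let a prime denote $\partial/\partial X$. In the ring of holomorphic germs at $(\rho,w) \in \bC \times V$, consider the ideal
\[
J_\rho = (f, f') \cap (f^*, (f^*)').
\]
It contains the two functions
\[
f'h - fh' = (f^*)'h - f^*h' \qquad \text{and} \qquad f' \cdot (f^*)'.
\]
At $f = w$, the first has order $m_\rho - 1$ at $X = \rho$ provided that $h(\rho) \ne 0$, and the second has order $2(m_\rho - 1)$. Apply the Weierstrass preparation theorem to the first function if $h(\rho) \ne 0$, and to the second otherwise. We obtain a monic polynomial $W_\rho(X) \in J_\rho$ of degree $d_\rho$, with coefficients holomorphic in $f$, which equals $(X-\rho)^{d_\rho}$ at $f = w$.

In particular $W_{\rho_i} = X - x_i$, where $x_i = x_i(f)$ is the unique critical point of $f/h$ near $\rho_i$. Let $t_i = (f/h)(x_i)$, which vanishes at $f = w$. The function $f/h - t_i$ is $(X-x_i)^2$ times a unit. Taking its square root gives a local coordinate $y_i$ near $\rho_i$, holomorphic in $f$, with
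\begin{equation}\label{morse}
f/h = y_i^2 + t_i, \qquad f^*/h = y_i^2 + t_i + \lambda.
\end{equation}

\smallskip
\emph{Step 2: moving one critical value.} For $1 \le i \le k$, put
\[
\xi_i = g \prod_{\rho \ne \rho_i} W_\rho.
\]
By Lemma \ref{subspace}(ii), the product over $\rho$ has degree at most $4k-1$, so $\xi_i \in V_0$. Thus $f \mapsto \xi_i$ is a holomorphic vector field on $V$ near $w$, and its flow preserves $\lambda$. Because $x_j$ is a critical point, the derivative of $t_j$ along this field is $\xi_i(x_j)/h(x_j)$. This is identically zero for $j \ne i$. For $j = i$ it is non-zero at $w$, as $g(\rho_i) \ne 0$. After dividing $\xi_i$ by a non-vanishing holomorphic function of $f$, we may assume that its flow increases $t_i$ at unit speed and fixes the other $t_j$.

We claim that, for $\rho \ne \rho_i$, the flow preserves the multiplicities of the roots of $f$ and of $f^*$ near $\rho$. The argument is the usual Thom--Levine one from singularity theory. Since $\xi_i \in J_\rho$, we can write $\xi_i = \alpha f + \beta f'$ with $\alpha, \beta$ holomorphic near $(\rho,w)$. Let $f_\sigma$ be an integral curve, with $\sigma \in \bC$ small, and define local biholomorphisms $\phi_\sigma$ near $\rho$ by
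\[
\phi_0(X) = X, \qquad \partial_\sigma \phi_\sigma = -\beta(\phi_\sigma, f_\sigma).
\]
The chain rule gives $\partial_\sigma (f_\sigma \circ \phi_\sigma) = \alpha(\phi_\sigma, f_\sigma) \cdot (f_\sigma \circ \phi_\sigma)$. Hence $f_\sigma \circ \phi_\sigma$ is $f_0$ times a unit, which proves the claim for $f$. As $\lambda$ is constant along the flow, $f^*_\sigma$ also has velocity $\xi_i$. Since $\xi_i \in (f^*, (f^*)')$, the same argument applies to $f^*$.

\smallskip
\emph{Step 3: coordinates.} The differentials $dt_1, \ldots, dt_k$ are dual to $\xi_1, \ldots, \xi_k$, so the equations $t_1 = \cdots = t_k = 0$ define a submanifold through $w$ transverse to these fields. Take a small disc $D$, and then a neighbourhood $Z$ of $w$ in this submanifold, so small that $\lambda(Z) \subset D$. Given $(t,z) \in D^k \times Z$, start at $z$ and flow along $\xi_1, \ldots, \xi_k$ in turn, for times $t_1, \ldots, t_k$. By the inverse function theorem, this identifies $D^k \times Z$ with a neighbourhood of $w$. By Step 2, the point reached has critical values $t_1, \ldots, t_k$, and $\lambda$ takes the value $\lambda(z)$ there.

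Let $Z^\circ$ be the set of $z \in Z$ such that $\lambda(z) \ne 0$ and the roots of $z$ and of $z^*$ near every $\rho \notin \{\rho_1, \ldots, \rho_k\}$ are simple. All $k$ flows preserve these conditions. By \eqref{morse}, the roots of $f$ near $\rho_i$ are $y_i = \pm\sqrt{-t_i}$, and those of $f^*$ are $y_i = \pm\sqrt{-t_i-\lambda}$. This proves \eqref{model}. Finally, a small circle about $t_i = 0$ exchanges the two roots of $f$ near $\rho_i$. All other roots of $f$, and all roots of $f^*$, remain simple on the disc that it bounds, so they are not permuted.
\end{proof}

\begin{prop}\label{vanishing}
We have $H^i(U,\cL) = 0$ for $i < k$.
\end{prop}

\begin{proof}
The set \eqref{model} is a locally trivial bundle over $Z^\circ$, whose fibre is a product of $k$ twice-punctured discs. On a fibre, $\cL$ is an exterior product of $k$ rank one local systems. Each is non-trivial by Lemma \ref{local}, and so has $H^0 = 0$. By the K\"unneth formula, $\cL$ has no cohomology on the fibre in degrees below $k$. By the Leray spectral sequence, the same is true on the whole set \eqref{model}.

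Near $w$, the map $V \setminus \{0\} \to \bP(V)$ is the projection from a product with a disc. It follows that, for $i < k$ and $\iota \colon U \to \bP(V)$, the stalk of $R^i\iota_*\cL$ vanishes at every point $[w]$ of $\bP(L)$. Now apply Lemma \ref{lefschetz} with $\Lambda = \bP(L)$.
\end{proof}

It remains to pass to finite fields. We use the basic theorems of \'etale cohomology (constructibility, proper base change, comparison with singular cohomology, and the trace formula), for which see \cite{SGA}, together with Deligne's bound \cite[Th\'eor\`eme 3.3.1]{Del}. The latter says that, for a lisse sheaf of weight zero on a variety over $\bF_p$, the Frobenius eigenvalues on $H^i_c$ have absolute value at most $p^{i/2}$.

\begin{proof}[Proof of Theorem \ref{chowla}]
Let $\cS = (\bA^n \setminus \{0\})^2 \times \bA^1$, over $\bZ[1/2]$, be the scheme of triples $(h,\theta,\kappa)$ with $h \ne 0$ and $\theta \ne 0$. Let $\pi \colon \cU \to \cS$ be the family with fibres
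\[
\{ f \in \bA^n : \theta \cdot f = \kappa, \ \Delta(f)\Delta(f+h) \ne 0 \}.
\]
The double cover $y^2 = \Delta(f)\Delta(f+h)$ defines a rank one lisse $\bQ_2$-sheaf $\cL_2$ on $\cU$. It has weight zero, and its trace at an $\bF_p$-point is $\chi_p(f)\chi_p(f+h)$. The sheaves $R^i\pi_!\cL_2$ are constructible, vanish for $i > 2(n-1)$, and have as stalks the groups $H^i_c$ of the geometric fibres. In particular these groups have dimension $O_n(1)$.

Let $i > 2(n-1) - k$. A non-empty complex fibre is smooth of dimension $n-1$, and $\cL$ is self-dual. So Proposition \ref{vanishing}, Poincar\'e duality and the comparison theorem show that $R^i\pi_!\cL_2$ has zero stalk at every complex point of $\cS$. The set of points with non-zero stalk is therefore constructible and has no point of characteristic zero. By Chevalley's theorem, it lies over finitely many primes. For every large prime $p$, the trace formula and Deligne's bound now give
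\[
\sum_{\substack{f \in \bF_p^n \\ \theta \cdot f = \kappa}} \chi_p(f)\chi_p(f+h) \ll_n p^{\,n-1-k/2},
\]
uniformly in $(h,\theta,\kappa) \in \cS(\bF_p)$. Multiplying by $e_p(\kappa)$ and summing over $\kappa$ gives the bound in $\TC(n,k/2)$ for $\theta \ne 0$. Summing without this factor gives the untwisted case.
\end{proof}

\end{document}
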